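\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceq}{c^{\rm eq}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A convergent method of invariant manifold\\ for chemical kinetics with arbitrary rate constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The method of invariant manifold of Gorban and Karlin is modified so that its iterations converge, and its error is estimated uniformly in the rate constants. For mass action kinetics with detailed or complex balance, the only assumption on the rates is that the ratio $\eps$ of two neighboring relaxation rates at the equilibrium lies below a threshold. The threshold does not depend on the rate constants. Over any prescribed compact set of positive states, the $m$th iterate then lies within $(C\eps)^{m+1}$ of an attracting invariant manifold. Every reduced model dissipates the free energy, and its error bound does not grow with time. For detailed balance, a second theorem is uniform in the equilibrium concentrations as well. It holds for any spectral gap, in a neighborhood of the equilibrium whose relative size depends only on the stoichiometry and on the gap. An example shows that it cannot be made global.
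\end{abstract}

\section{Introduction}

This paper gives a convergent version of the method of invariant manifold (MIM), with error estimates that hold for all values of the reaction rate constants at once. The method was formulated for chemical kinetics by \citet{GK03}. One starts from a quasi-equilibrium manifold, corrects it by Newton-type iterations with a symmetric linear operator, and projects the kinetics so that the free energy still decreases. Gorban and Karlin showed on an example that the first corrections improve the manifold rapidly. They gave no theorem on convergence or on the error of the reduced dynamics.

The appeal of MIM is that it does not ask for a small parameter in the equations. Real rate constants are spread over many orders of magnitude and need not fall into two groups. Rigorous theory, on the other hand, begins by fixing a scaling of the rate constants, and its estimates depend on the scaling chosen. One would like a single number, computed from the given system, which guarantees that a slow manifold exists and bounds the error of the reduction. We prove that the ratio of two neighboring eigenvalues \emph{at the equilibrium alone} is such a number, also far from the equilibrium.

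Two ideas are involved. The first concerns the rate constants. In a system with detailed balance, the matrix which converts thermodynamic forces into velocities equals its equilibrium value multiplied by a factor that is \emph{bounded whatever the rate constants are}. The inverse and the derivatives of this factor are bounded too. All the stiffness is therefore contained in one constant matrix. The second idea concerns the corrections. The original iteration neglects the transport of the correction along the manifold. We keep this term, as in the classical Lyapunov--Perron method, and use chemical potentials as the unknowns. Each step is still a linear problem, and the iteration becomes a contraction.

Section \ref{sec:kin} fixes the notation and reviews earlier results. Section \ref{sec:out} describes the method and states the main result, Theorem 1. Its proof occupies sections \ref{sec:est} (estimates free of rate constants), \ref{sec:cor} (convergence) and \ref{sec:dyn} (reduced dynamics). Section \ref{sec:ill} is an illustration. Section \ref{sec:cb} extends Theorem 1 to complex balance, and section \ref{sec:small} treats arbitrarily small concentrations. The scope of the results is discussed in section \ref{sec:con}.

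\section{Kinetic equations and earlier results on their reduction}\label{sec:kin}

\subsection{Outline of the kinetics}

Take a closed system of $n$ species with $r$ reversible steps. Step $s$ converts the complex $\alpha_s$ into the complex $\beta_s$ (vectors of nonnegative integers), and $\gamma_s=\beta_s-\alpha_s$. We assume the mass action law and detailed balance at a positive state $\ceq$:
\begin{equation}\label{kin}
\dot c=\sum_{s=1}^r\gamma_sW_s,\qquad
W_s=\varphi_s\left[(c/\ceq)^{\alpha_s}-(c/\ceq)^{\beta_s}\right].
\end{equation}
Here $(c/\ceq)^\alpha=\prod_i(c_i/\ceq_i)^{\alpha_i}$. For a fixed $\ceq$, choosing the numbers $\varphi_s>0$ is the same as choosing the forward rate constants, and we call them simply the \emph{rate constants}.

The phase space $V$ consists of the nonnegative vectors in $\ceq+{\rm Lin}\{\gamma_s\}$. Mass is conserved, so $V$ is a bounded polytope. Let $d$ be its dimension and $V^\circ$ the set of its positive points. The Lyapunov function is
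\[
G=\sum_ic_i[\ln(c_i/\ceq_i)-1].
\]

On ${\rm Lin}\{\gamma_s\}$, the Jacobian at $\ceq$ is selfadjoint in the entropic scalar product $\sum_iu_iv_i/\ceq_i$. Denote its eigenvalues by $-\lambda_j$, where
\[
0<\lambda_1\le\dots\le\lambda_d,\qquad \Lambda={\rm diag}(\lambda_j).
\]
Let $x\in\mathbb R^d$ be the coordinates of $c-\ceq$ in an orthonormal eigenbasis, and let $\la\cdot,\cdot\ra$ and $|\cdot|$ be the Euclidean product and norm. \emph{A change of the rate constants changes these coordinates only by an orthogonal transformation.}

Put $\mu(x)=\nabla_xG$, and let $H(x)$ be the Hessian of $G$, so that $H(0)=1$. Let $\Gamma$ be the $d\times r$ matrix of the coordinates of the vectors $\gamma_s$, and $\Phi={\rm diag}(\varphi_s)$. Equation (\ref{kin}) takes the known gradient form \citep{Mie11}
\begin{equation}\label{grad}
\dot x=J(x)=-K(x)\mu(x),\qquad K(x)=\Gamma\,\Theta(x)\,\Phi\,\Gamma^T,\qquad \Gamma\Phi\Gamma^T=\Lambda .
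\end{equation}
The matrix $\Theta$ is diagonal, with the entries $\int_0^1(c/\ceq)^{\alpha_s+u\gamma_s}du$.

\subsection{Singular perturbations}

For a family of systems with a small parameter, slow manifolds exist by the theorem of \citet{Fen79}, and results on unbounded time intervals go back to \citet{Hop66}. Several ordered small parameters were treated by \citet{CT17} and, for reaction networks, by \citet{Kru21}. \citet{MPS21} proved that the fast-reaction limit with two groups of reactions preserves the gradient structure. \citet{GR08} found the asymptotics of linear networks with well separated constants. All these results concern a prescribed limit of the rate constants.

\subsection{Iteration methods}

MIM was later supplemented by invariant grids and by a uniqueness theorem for the thermodynamic projector \citep[see][]{GK05}. \citet{CGK07} studied the \emph{spectral quasi-equilibrium manifold}, which will be our initial approximation. For a fixed singularly perturbed family, the Fraser--Roussel iteration and computational singular perturbation gain one order per step \citep{KK02,ZKK04}. The constants depend on the family and on the number of the step. For analytic families, a suitable stopping rule gives an exponentially small defect of invariance \citep{KW16}.

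Iterations that are algebraic at each point need not converge \citep[see][]{Rou97}. Take $\dot M=-\lambda_1M$, $\dot\nu=-\lambda_2\nu+g(M)$. The algebraic iteration is $\lambda_2\nu_{m+1}=g+\lambda_1M\nu_m'$. It multiplies an error $M^j$ by $j\lambda_1/\lambda_2$, which exceeds one for large $j$. Convergent schemes of Lyapunov--Perron type are classical \citep{Hen81,FST88,DT94}. They require the spectral gap to dominate the Lipschitz constants of the nonlinear terms. In Eq.~(\ref{kin}) those constants are of the order of the \emph{largest} rate constant.

\subsection{Spectral criteria}

A spectral gap at a fixed point gives an invariant manifold in some neighborhood of that point, whose size depends on the system. The review by \citet{Gor18} names a small parameter and a vicinity of an attractor as the two settings in which slowness is understood rigorously. \citet{ESW23} derive small parameters from eigenvalue ratios near a critical manifold. They stress that these parameters do not by themselves give universal error estimates. One must also control the approach to the manifold, the state after the initial layer and the subsequent slow motion, and this has been done case by case. Theorem 1 supplies all three estimates for the systems (\ref{kin}). We know of no earlier theorem of this kind that is uniform in the rate constants for general nonlinear mechanisms.

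\section{Outline of the convergent method}\label{sec:out}

\subsection{Variables}

Choose $k$ with $1\le k<d$, and put
\[
\eps=\lambda_k/\lambda_{k+1}.
\]
Nothing is assumed about the ratios $\lambda_k/\lambda_1$ and $\lambda_d/\lambda_{k+1}$. The subscripts $S$ (slow) and $F$ (fast) mark the first $k$ and the last $d-k$ components. We write $M=x_S$, $\pi=\mu_S$ and $\nu=\mu_F$.

We need one fact on \emph{conditional minima}. Fix $y\in V^\circ$ and a vector $\nu$, and minimize $G(x)-\la\nu,x_F\ra$ over the points $x\in V$ with $x_S=y_S$. The minimizer is unique. It is positive, because $G$ has infinite slope at the boundary. Hence it satisfies $\mu_F(x)=\nu$, and we denote it by $X(y_S,\nu)$. If $c$ and $c'$ are the concentrations at the minimizer $x$ and at $y$, then
\begin{equation}\label{interior}
\sum_i(c_i-c_i')\ln\frac{c_i}{c_i'}=\la\mu(x)-\mu(y),x-y\ra\le(|\nu|+|\mu(y)|)\,{\rm diam}\,V .
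\end{equation}
So when $y$ ranges over a compact subset of $V^\circ$ and $\nu$ is bounded, the minimizers stay in a compact subset of $V^\circ$ which depends neither on the basis nor on $k$. There the derivatives of $X$ are bounded, since $dx_F=H_{FF}^{-1}(d\nu-H_{FS}\,dM)$.

In the variables $(M,\nu)$, Eq.~(\ref{grad}) reads
\begin{equation}\label{mixed}
\dot M=f,\qquad \dot\nu=-N\nu+g,
\end{equation}
where the coefficients, evaluated at $X(M,\nu)$, are
\[
f=J_S=-K_{SS}\pi-K_{SF}\nu,\qquad N=H_{FF}K_{FF},\qquad g=H_{FS}f-H_{FF}K_{FS}\pi .
\]

Let the domain of interest be any compact convex set $Q\subset V^\circ$ containing the equilibrium. Fix $\delta>0$ such that the closed $2\delta$-neighborhood of $Q$ lies in $V^\circ$. Let $U_0$ and $U$ be the closed $\delta$- and $2\delta$-neighborhoods of $\{x_S:x\in Q\}$ in $\mathbb R^k$. The function $\kappa(M)=1-{\rm dist}(M,U_0)/\delta$ equals one on $U_0$ and vanishes on $\partial U$.

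\subsection{Algorithm}

The $m$th manifold is the image of the map $h_m(M)=X(M,\nu_m(M))$, $M\in U$.

(i) \emph{Initial approximation.} Take $\nu_0=0$, the spectral quasi-equilibrium.

(ii) \emph{Correction.} Evaluate $f$, $N$ and $g$ on the $m$th manifold, and solve the linear equation
\begin{equation}\label{iter}
\kappa\,(f_m\cdot\nabla_M)\,\nu_{m+1}+N_m\nu_{m+1}=g_m .
\end{equation}
The solution meant is the one that is bounded along the characteristics $\dot M=\kappa f_m$. It is given by the integral (\ref{T}) below.

(iii) \emph{Reduced dynamics.} The $m$th model is
\begin{equation}\label{red}
\dot M=J_S(h_m(M)),\qquad M\in U_0 .
\end{equation}

To compare this with the original MIM, let $\Delta_m=J_F-(f_m\cdot\nabla_M)h_{m,F}$ be the defect of invariance, and $\delta\nu=\nu_{m+1}-\nu_m$. In $U_0$, Eq.~(\ref{iter}) becomes
\[
H_{FF}^{-1}(f_m\cdot\nabla_M)\,\delta\nu+K_{FF}\,\delta\nu=\Delta_m .
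\]
Without its first term, this is an algebraic equation with a symmetric positive matrix, of the same kind as the symmetric iteration of \citet{GK03}.

\subsection{Main result}

\noindent{\bf Theorem 1.} {\it Fix the mechanism, the equilibrium $\ceq$ and the set $Q$. There are positive numbers $\eps_0$ and $C_0$, depending only on these data and satisfying $C_0\eps_0\le1/2$, such that the following holds for all rate constants $\varphi_s>0$ and every $k$ with $\eps\le\eps_0$.

{\rm(i) Convergence.} The maps $h_m$ are defined for all $m$, vanish at $M=0$, and have Lipschitz constants at most $C_0$. They converge to a map $h=h_\infty$, and
\[
\sup_U|h_m-h|\le(C_0\eps)^{m+1}.
\]

{\rm(ii) Invariance.} If $M(t)$ solves Eq.~(\ref{red}) with $m=\infty$, then $h(M(t))$ solves Eq.~(\ref{grad}).

{\rm(iii) Slowness and dissipation.} For $0\le m\le\infty$, the vector field (\ref{red}) has Lipschitz constant at most $C_0\lambda_k$, and $G(h_m(M))$ decreases strictly along its nonzero solutions.

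{\rm(iv) Attraction.} Let $x(t)$ be any solution of Eq.~(\ref{grad}) which lies in $Q$ for $0\le t<T$, where $T\le\infty$. On this interval,
\[
|x(t)-h(x_S(t))|\le C_0e^{-\lambda_{k+1}t/C_0}\,|x(0)-h(x_S(0))| .
\]

{\rm(v) Accuracy.} For such a solution, and for $0\le t_0<T$, let $M_m(t)$ solve Eq.~(\ref{red}) with $M_m(t_0)=x_S(t_0)$. Then $M_m(t)$ stays in $U_0$ for $t_0\le t<T$, and
\[
|x(t)-h_m(M_m(t))|\le(C_0\eps)^{m+1}+C_0\,\eps\,e^{-\lambda_{k+1}t_0/C_0}+C_0\,e^{-\lambda_{k+1}t/C_0}.
\]}

The solutions in (iv) and (v) need not start near the manifold. If $Q$ is a sublevel set of $G$ contained in $V^\circ$, then $T=\infty$ for every initial state in $Q$.

The threshold is the same for all rate constants. This has a consequence in which nothing at all is assumed about them.

\medskip\noindent{\bf Corollary.} {\it There is a number $C_*$, depending only on the mechanism, $\ceq$ and $Q$, with the following property. For all rate constants and every time scale $\tau>0$, there is an invariant manifold which attracts solutions in $Q$ at a rate at least $1/(C_*\tau)$, and on which the reduced vector field has Lipschitz constant at most $C_*/\tau$.}

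\medskip Indeed, we may take $\eps_0<1$. One of the $d+1$ intervals $(\eps_0^{-j}/\tau,\eps_0^{-j-1}/\tau]$, $j=0,\dots,d$, contains none of the $\lambda_i$. Let $k$ be the number of the $\lambda_i$ to its left. If $0<k<d$, then $\eps\le\eps_0$, $\lambda_k\le\eps_0^{-d}/\tau$ and $\lambda_{k+1}\ge1/\tau$, and Theorem 1 applies. If $k=0$, the manifold is the equilibrium point. If $k=d$, it is the whole domain. In these two cases the claim follows from Eqs.~(\ref{coer}) and (\ref{fact}) below, respectively.

\section{Thermodynamic estimates}\label{sec:est}

In sections \ref{sec:est}--\ref{sec:dyn}, the letter $C$ denotes positive constants which depend only on the mechanism, $\ceq$ and $Q$. Its value may change from line to line. We write $a\asymp b$ for $a/C\le b\le Ca$. The words ``for small $\eps$'' mean that $\eps_0$ is decreased, which is done finitely many times.

By Eq.~(\ref{interior}), all the states that occur lie in one compact convex subset of $V^\circ$, independent of the rate constants. On this set $H$, $H^{-1}$, $\Theta$ and their derivatives are bounded by $C$. Apart from this, we use only two properties of $\Theta$: it commutes with $\Phi$, and $\la w,\Theta w\ra\ge|w|^2/C$. In particular, the symmetry of $K$ is not used. The two properties give
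\begin{equation}\label{coer}
\la v,K(x)v\ra\ge\la v,\Lambda v\ra/C .
\end{equation}

\subsection{Separating the rate constants from the nonlinearity}

We begin with a known identity from weighted least squares \citep{BT90}; for the bound which it implies, see also \citet{Ste89}. Let $R$ be a real matrix of full row rank, and $D$ a complex diagonal matrix such that $RDR^T$ is invertible. Let $I$ run over the sets of columns for which the square submatrix $R_I$ is invertible. Then
\begin{equation}\label{CB}
DR^T(RDR^T)^{-1}=\sum_It_I\,R_I^{-1},\qquad
t_I=\frac{(\det R_I)^2\det D_I}{\det(RDR^T)},\qquad\sum_It_I=1,
\end{equation}
where $R_I^{-1}$ is completed by zero rows outside $I$. To verify it, compute $\det[(R+ba^T)DR^T]$ in two ways, for arbitrary vectors $a$ and $b$. The formula for a perturbation of rank one gives $\det(RDR^T)[1+a^TDR^T(RDR^T)^{-1}b]$. The Cauchy--Binet formula gives $\sum_I(\det R_I)^2\det D_I\,[1+a^TR_I^{-1}b]$.

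Take $R=\Gamma$ and $D=\Phi$. The weights $t_I$ are positive, so the matrix $\Pi=\Phi\Gamma^T\Lambda^{-1}$ has norm at most $\max_I\|\Gamma_I^{-1}\|$. This number is not affected by orthogonal changes of coordinates. Therefore
\begin{equation}\label{fact}
K(x)=A(x)\Lambda,\qquad K(x)^T=\tilde A(x)\Lambda,
\end{equation}
where \emph{the matrices $A=\Gamma\Theta\Pi$ and $\tilde A=\Gamma\Theta^T\Pi$, and their derivatives, are bounded by $C$.}

The inverse $A^{-1}$ is bounded too. Adding a skew-symmetric matrix to a symmetric positive definite one does not decrease the determinant. Hence Eq.~(\ref{coer}) gives $\det A=\det K/\det\Lambda\ge1/C$, and $\|A^{-1}\|\le\|A\|^{d-1}/\det A\le C$.

We record three consequences.

(a) The speed satisfies $|J(x)|\asymp|\Lambda\mu(x)|$.

(b) The blocks $K_{SS}$, $K_{SF}$, $K_{FS}$ and their derivatives are bounded by $C\lambda_k$. So are $J_S$ and its derivatives.

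(c) Put $\Delta\mu=\mu(x)-\mu(y)$. Then $J(x)-J(y)+K(x)\Delta\mu=[A(y)-A(x)]\Lambda\mu(y)$, and by (a)
\[
|J(x)-J(y)+K(x)\Delta\mu|\le C\,|J(y)|\,|x-y| .
\]

\subsection{Relative entropy}

Next we use the relative entropy method \citep{Daf79}. Let $x(t)$ and $y(t)$ be Lipschitz paths, with the \emph{residuals} $e_x=\dot x-J(x)$ and $e_y=\dot y-J(y)$. Differential inequalities are understood almost everywhere. Put
\[
E=G(x)-G(y)-\la\mu(y),x-y\ra\asymp|x-y|^2 .
\]
Its derivative is $\la\Delta\mu,\dot x\ra-\la H(y)(x-y),\dot y\ra$, that is,
\begin{align*}
\dot E={}&\la\Delta\mu,J(x)-J(y)\ra+\la\Delta\mu-H(y)(x-y),J(y)\ra\\
&+\la\Delta\mu,e_x\ra-\la H(y)(x-y),e_y\ra .
\end{align*}
Apply (c) and Eq.~(\ref{coer}) to the first term, and Taylor's formula to the second. The result is
\begin{equation}\label{RE}
\dot E\le-\la\Delta\mu,\Lambda\Delta\mu\ra/C+C|J(y)|E+C\sqrt E\,(|e_x|+|e_y|).
\end{equation}
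Only the speed at $y$ enters here. The path $x$ may be arbitrarily fast.

\subsection{Length of trajectories}

To use Eq.~(\ref{RE}) for long times, we need the following bound. For any Lipschitz path and any finite time interval,
\begin{equation}\label{length}
\int|J(x)|\,dt\le C\left(1+\int|e_x|\,dt\right).
\end{equation}

For $j=1,\dots,d$, let $y^j$ be the minimizer of $G$ among the states whose first $j-1$ coordinates are those of $x$. The components of $\mu(y^j)$ with indices $i\ge j$ vanish. Put
\[
E_j=G(x)-G(y^j),\qquad \Delta\mu=\mu(x)-\mu(y^j),\qquad a_j^2=\sum_{i\ge j}\mu_i(x)^2 .
\]
Since $\la\mu(y^j),x-y^j\ra=0$, the quantity $E_j$ is the relative entropy of $x$ and $y^j$. Further, $|x-y^j|^2/C\le\la\Delta\mu,x-y^j\ra\le a_j|x-y^j|$, and $a_j\le|\Delta\mu|\le C|x-y^j|$. Thus $\sqrt{E_j}\asymp|\Delta\mu|\asymp a_j$.

Because $\la\mu(y^j),\dot y^j\ra=\la\mu(y^j),\dot x\ra$, we have
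\[
\dot E_j=\la\Delta\mu,\dot x\ra=-\la\Delta\mu,K(x)\Delta\mu\ra-\la\Delta\mu,K(x)\mu(y^j)\ra+\la\Delta\mu,e_x\ra .
\]
The first term is at most $-\lambda_ja_j^2/C$. For the second, Eq.~(\ref{fact}) and the inequality $a_j\le a_i$ for $i<j$ give
\[
|K(x)\mu(y^j)|\le C\sum_{i<j}\lambda_i\big(|\mu_i(x)|+|\Delta\mu|\big)\le C\sum_{i<j}\lambda_ia_i .
\]
Consequently,
\[
\frac d{dt}\sqrt{E_j}\le-\lambda_ja_j/C+C\sum_{i<j}\lambda_ia_i+C|e_x| .
\]
This also holds almost everywhere on the set where $E_j=0$, since $\sqrt{E_j}$ is Lipschitz and $a_j=0$ there. Integrate successively for $j=1,\dots,d$, using $0\le E_j\le C$. Each integral $\int\lambda_ja_j\,dt$ is then bounded by the right hand side of Eq.~(\ref{length}). By (a), $|J|\le C\sum_j\lambda_ja_j$, and Eq.~(\ref{length}) follows.

Now drop the negative term in Eq.~(\ref{RE}) and apply Gronwall's inequality to $\sqrt E$. If $x(t_0)=y(t_0)$ and $\int_{t_0}^t|e_y|\,dt'\le1$, then Eq.~(\ref{length}) yields
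\begin{equation}\label{stab}
|x(t)-y(t)|\le C\int_{t_0}^t(|e_x|+|e_y|)\,dt' .
\end{equation}
The constant does not depend on $t-t_0$.

\section{Corrections}\label{sec:cor}

With Eq.~(\ref{fact}) at hand, the fixed point argument follows the classical pattern \citep[chapter 9]{Hen81}. What has to be checked is that neither $\lambda_d$ nor $1/\lambda_1$ enters the estimates.

\subsection{Preliminary bounds}

Regard $\pi$ as a function of $(M,\nu)$, and introduce the weight
\[
\omega(M)=|\Lambda_S\,\pi(M,0)|/\lambda_k .
\]
This function and its Lipschitz constant are bounded by $C$. It vanishes only where $\mu(X(M,0))=0$, that is, at $M=0$. Let $\mathcal X$ be the set of functions $\nu:U\to\mathbb R^{d-k}$ with $|\nu|\le\omega$ and with Lipschitz constant at most one. It is complete in the metric
\[
\varrho(\nu,\nu')=\sup_{M\ne0}|\nu(M)-\nu'(M)|/\omega(M).
\]

By (b), $f$ and $g$ have Lipschitz constants at most $C\lambda_k$. Also,
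\begin{equation}\label{weight}
\big|\,|\Lambda_S\pi(M,\nu)|-\lambda_k\omega(M)\big|\le C\lambda_k|\nu| .
\end{equation}
Together with Eq.~(\ref{fact}) and (b), this gives
\begin{equation}\label{fg}
|f|+|g|\le C\lambda_k\,\omega(M)\qquad\mbox{whenever }|\nu|\le\omega(M).
\end{equation}

The matrix $N$ may be arbitrarily large, but its relative variation is bounded. For $u\in\mathbb R^{d-k}$, Eq.~(\ref{coer}) implies $|K_{FF}u|\ge\lambda_{k+1}|u|/C$. The bound on $A^{-1}$ and (b) then give
\[
|\Lambda_Fu|\le C(|K_{FF}u|+|K_{SF}u|)\le C|K_{FF}u|\le C|Nu| .
\]
Since $N=H_{FF}A_{FF}\Lambda_F$, it follows that
\begin{equation}\label{relN}
|[N(x)-N(x')]u|\le C\,|x-x'|\,|N(x')u| .
\end{equation}

\subsection{One iteration}

Given $\nu\in\mathcal X$ and $M\in U$, let $M(t)$ solve $\dot M=\kappa f(M,\nu(M))$ with the initial value $M$. It stays in $U$ for all real $t$, because $\kappa$ vanishes on $\partial U$. Put $x(t)=X(M(t),\nu(M(t)))$. By Eq.~(\ref{fg}),
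\begin{equation}\label{path}
|\dot x|\le C\lambda_k,\qquad \omega(M(t))\le e^{C\lambda_k|t|}\omega(M).
\end{equation}

Let $Y(t,t')$ be the propagator of the equation $\dot u=-N(x(t))u$. Along its solutions,
\[
\frac d{dt}\la u,H_{FF}^{-1}u\ra\le-2\la u,K_{FF}u\ra+C\lambda_k|u|^2 .
\]
Hence, for small $\eps$,
\begin{equation}\label{Y}
\|Y(t,t')\|\le Ce^{-\lambda_{k+1}(t-t')/C},\qquad t\ge t' .
\end{equation}
The equation $\dot u=-N(x(t))u+g(x(t))$ thus has exactly one solution $u(t)$ bounded on the whole axis. We define
\begin{equation}\label{T}
(\mathcal T\nu)(M)=u(0)=\int_{-\infty}^0Y(0,t)\,g(x(t))\,dt .
\end{equation}
By uniqueness, $u(t)=(\mathcal T\nu)(M(t))$ for all $t$. Equation (\ref{iter}) means $\nu_{m+1}=\mathcal T\nu_m$. For small $\eps$, we have the following three estimates.

\emph{Size of the correction.} Equations (\ref{fg}), (\ref{path}) and (\ref{Y}) give
\begin{equation}\label{size}
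|\mathcal T\nu|\le C\eps\,\omega .
\end{equation}

\emph{Size of the stiff term.} The function $v=\dot u=-Nu+g$ is bounded and Lipschitz in $t$, with bounds that may at first depend on the rate constants. It satisfies
\[
\dot v=-Nv-\dot Nu+\dot g .
\]
Here $|\dot g|\le C\lambda_k^2$. By Eqs.~(\ref{relN}) and (\ref{path}), $|\dot Nu|\le C\lambda_k|Nu|\le C\lambda_k(|v|+\lambda_k)$. Variation of constants and Eq.~(\ref{Y}) give $\sup|v|\le C\eps(\sup|v|+\lambda_k)$. Therefore $\sup|v|\le C\eps\lambda_k$, and
\begin{equation}\label{Nu}
|N(x(t))u(t)|\le C\lambda_k .
\end{equation}

\emph{Dependence on the data.} Take a second pair $(\nu',M')$, mark the corresponding objects by primes, and put $b=|M-M'|+\varrho(\nu,\nu')\,\omega(M)$. We have
\begin{gather*}
|x(t)-x'(t)|\le C\big(|M(t)-M'(t)|+\varrho(\nu,\nu')\,\omega(M(t))\big),\\
|\dot M(t)-\dot M'(t)|\le C\lambda_k|x(t)-x'(t)| .
\end{gather*}
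Gronwall's inequality and Eq.~(\ref{path}) give $|x(t)-x'(t)|\le Cb\,e^{C\lambda_k|t|}$. The difference $w=u-u'$ is the bounded solution of
\[
\dot w=-N(x)w+[N(x')-N(x)]u'+g(x)-g(x').
\]
By Eqs.~(\ref{relN}) and (\ref{Nu}), the inhomogeneous term is at most $C\lambda_k|x-x'|$. Using Eq.~(\ref{Y}) once more, we obtain
\begin{equation}\label{diff}
|(\mathcal T\nu)(M)-(\mathcal T\nu')(M')|\le C\eps\big(|M-M'|+\varrho(\nu,\nu')\,\omega(M)\big).
\end{equation}

\subsection{Convergence and invariance}

Let $C_1$ be the larger of the constants in Eqs.~(\ref{size}) and (\ref{diff}), and let $C_1\eps\le1/2$. Equation (\ref{size}), together with Eq.~(\ref{diff}) for $\nu=\nu'$, shows that $\mathcal T$ maps $\mathcal X$ into itself. Equation (\ref{diff}) for $M=M'$ shows that $\mathcal T$ is a contraction with the ratio $C_1\eps$. Let $\nu_\infty$ be its fixed point. By Eq.~(\ref{size}), $\varrho(\nu_0,\nu_\infty)\le C_1\eps$. Hence
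\begin{equation}\label{conv}
|\nu_m-\nu_\infty|\le(C_1\eps)^{m+1}\omega,\qquad|\nu_m|\le C_1\eps\,\omega\qquad(0\le m\le\infty).
\end{equation}
Since the derivatives of $X$ are bounded, this proves (i).

For $\nu=\nu_\infty$ we have $u(t)=\nu_\infty(M(t))$. The pair $(M(t),u(t))$ therefore solves Eq.~(\ref{mixed}) as long as $\kappa=1$. This proves (ii).

\section{Reduced dynamics}\label{sec:dyn}

\subsection{Dissipation}

The Lipschitz bound in (iii) follows from (b) and (i). For small $\eps$, Eqs.~(\ref{weight}) and (\ref{conv}) show that on each of the manifolds
\begin{equation}\label{comp}
|\Lambda_S\pi|\asymp\lambda_k\omega .
\end{equation}
Along $x=h_m(M(t))$, where $M(t)$ solves Eq.~(\ref{red}),
\[
\dot G=-\la\pi,K_{SS}\pi\ra-\la\tilde A_{FS}\Lambda_S\pi,\nu_m\ra+\la\nu_m,\dot x_F\ra .
\]
The first term is at most $-|\Lambda_S\pi|^2/(C\lambda_k)$, and hence at most $-\lambda_k\omega^2/C$. Since $|\dot x_F|\le C|f|\le C\lambda_k\omega$, the other two terms are bounded by $C\eps\lambda_k\omega^2$. Thus $\dot G\le-\lambda_k\omega^2/C$ for small $\eps$, which proves (iii). No thermodynamic reparameterization is needed at any step.

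\subsection{Attraction}

Let $M(t)$ be any Lipschitz path in the interior of $U_0$, and put $y(t)=h(M(t))$. At a given moment, compare $M(t)$ with the solution of Eq.~(\ref{red}), $m=\infty$, through the same point. By (ii), the image of that solution under $h$ has the velocity $J(y)$. Since $h$ is Lipschitz,
\begin{equation}\label{lift}
|J(y)|\le C|J_S(y)|\le C\lambda_k,\qquad|e_y|\le C|\dot M-J_S(y)| .
\end{equation}

Now let $x(t)$ be a solution in $Q$, and take $y=h(x_S)$. Then $e_x=0$, and $|e_y|\le C\lambda_k|x-y|$ by (b). The points $x$ and $y$ have the same slow coordinates, so $|x-y|^2/C\le\la\Delta\mu_F,x_F-y_F\ra$. It follows that
\[
\la\Delta\mu,\Lambda\Delta\mu\ra\ge\lambda_{k+1}|\Delta\mu_F|^2\ge\lambda_{k+1}E/C .
\]
Equation (\ref{RE}) becomes $\dot E\le(-\lambda_{k+1}/C+C\lambda_k)E$. For small $\eps$ this proves (iv).

\subsection{Accuracy for all times}

Keep $y=h(x_S)$. By (iv),
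\begin{equation}\label{ey}
\int_{t_0}^T|e_y|\,dt\le C\eps\,e^{-\lambda_{k+1}t_0/C},
\end{equation}
which is at most one for small $\eps$.

Consider also the path $\tilde y=h(M_m)$, on a finite interval $[t_0,t]$ during which $M_m$ stays in the interior of $U_0$. Equations (\ref{lift}), (\ref{conv}) and (\ref{comp}), with (a) and (b), give
\[
|e_{\tilde y}|\le C\lambda_k(C_1\eps)^{m+1}\omega(M_m)\le C(C_1\eps)^{m+1}|J(\tilde y)| .
\]
The weight $\omega$ was introduced for this step: the residual is small relative to the actual speed, however slow the motion has become. By Eq.~(\ref{length}),
\[
\int_{t_0}^t|e_{\tilde y}|\,dt'\le C(C_1\eps)^{m+1}\left(1+\int_{t_0}^t|e_{\tilde y}|\,dt'\right).
\]
For small $\eps$ the integral is therefore at most $C(C_1\eps)^{m+1}$.

The paths $y$ and $\tilde y$ coincide at $t_0$. Equations (\ref{stab}) and (\ref{ey}) yield
\[
|y(t)-\tilde y(t)|\le C(C_1\eps)^{m+1}+C\eps\,e^{-\lambda_{k+1}t_0/C}.
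\]
For small $\eps$ this is less than $\delta/2$. So $M_m$ stays within $\delta/2$ of $x_S$, and it cannot reach $\partial U_0$ before the time $T$. It remains to add the bound (iv) for $|x-y|$ and the bound (i) for $|\tilde y-h_m(M_m)|$. This proves (v) and completes the proof of Theorem 1.

\section{Illustration: Two origins of the gap in a catalytic reaction}\label{sec:ill}

\citet{GK03} tested their method on the mechanism
\[
A_1+A_2\rightleftharpoons A_3\rightleftharpoons A_2+A_4,
\]
for which $d=2$. The entropic scalar products of its two stoichiometric vectors are
\[
g_{12}=-\frac1{\ceq_2}-\frac1{\ceq_3},\qquad g_{11}=\frac1{\ceq_1}-g_{12},\qquad g_{22}=\frac1{\ceq_4}-g_{12}.
\]
Computing the trace and the determinant of $\Gamma\Phi\Gamma^T$, we find
\[
\frac{\eps}{(1+\eps)^2}=\frac{\varphi_1g_{11}\,\varphi_2g_{22}}{(\varphi_1g_{11}+\varphi_2g_{22})^2}\cdot\left(1-\frac{g_{12}^2}{g_{11}g_{22}}\right).
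\]
The first factor is small when either step is much faster than the other. This is the quasi-equilibrium situation, and Theorem 1 covers it without our having to say which step is fast.

The second factor is small when there is little catalyst. This is the quasi-steady state situation. The parameters used by Gorban and Karlin are of this kind: $\ceq=(0.5,0.1,0.1,0.4)$, $\varphi_1=0.05$ and $\varphi_2=0.04$ give $\lambda_1=0.1$ and $\lambda_2=1.9$. The constants of Theorem 1 depend on $\ceq$, so the limit of small concentrations needs a separate result. It is given in section \ref{sec:small}.

\section{The convergent method without detailed balance}\label{sec:cb}

Consider irreversible steps $\alpha_s\to\beta_s$ with the rates $\varphi_s(c/\ceq)^{\alpha_s}$. Assume \emph{complex balance} \citep{HJ72}: for each complex, the sum of the $\varphi_s$ over the incoming steps equals the sum over the outgoing steps. Let $-\lambda_j$ now be the eigenvalues of the symmetric part of the Jacobian at $\ceq$, taken in the entropic scalar product, and use its eigenbasis. \emph{With these definitions, Theorem 1 and its corollary hold, uniformly over all complex balanced rate constants.}

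It suffices to obtain the form (\ref{grad}), with the properties of $\Theta$ listed in section \ref{sec:est}. The numbers $\varphi_s$ form a circulation on the graph of complexes. They are therefore a sum of simple cycles with positive weights.

Take one cycle $\xi_0,\xi_1,\dots,\xi_l=\xi_0$, and put $\gamma_j=\xi_{j+1}-\xi_j$, $\ell=\ln(c/\ceq)$ and $F(\xi)=e^{\la\xi,\ell\ra}$. Per unit weight, the cycle contributes $\sum_j\gamma_jF(\xi_j)$ to $\dot c$. Integration by parts on each edge of the polygon gives
\[
\sum_j\gamma_jF(\xi_j)=-\sum_j\psi_j\gamma_j\la\gamma_j,\ell\ra+\oint F\,d\xi,\qquad
\psi_j=\int_0^1(1-u)F(\xi_j+u\gamma_j)\,du>0 .
\]
Split the polygon into the triangles $\xi_0+ua+vb$, where $u,v\ge0$, $u+v\le1$, $a=\xi_j-\xi_0$ and $b=\xi_{j+1}-\xi_0$. By Green's formula, the integral around one triangle is
\[
\left(\iint F\,du\,dv\right)(ba^T-ab^T)\,\ell .
\]
The vectors $a$ and $b$ are sums of the $\gamma_j$. In the coordinates $x$, the contribution of the cycle is thus $-\frac12\Gamma_{\rm cyc}\Theta_{\rm cyc}\Gamma_{\rm cyc}^T\mu$. Here the columns of $\Gamma_{\rm cyc}$ are the $\gamma_j$, and $\Theta_{\rm cyc}$ is ${\rm diag}(2\psi_j)$ plus a smooth skew-symmetric matrix.

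Put the matrices $\Gamma_{\rm cyc}$ side by side to form $\Gamma$. Let $\Theta$ be block diagonal with the blocks $\Theta_{\rm cyc}$, and let $\Phi$ equal half the weight of the cycle on each block. Then $\Theta$ commutes with $\Phi$ and has a positive definite symmetric part. At the equilibrium $\psi_j=1/2$, so $\Gamma\Phi\Gamma^T$ is the symmetric part of $K(0)$, that is, $\Lambda$. The graph has finitely many sets of simple cycles, so the constants can be chosen independently of the weights.

\section{The convergent method for small concentrations}\label{sec:small}

\subsection{Uniformity in all the parameters}

We return to detailed balance and let $\ceq$ vary as well. The natural variables are the relative deviations $z_i=c_i/\ceq_i-1$, with the norm $\|z\|=\max_i|z_i|$. In this section $\Gamma$ is the $n\times r$ matrix with the columns $\gamma_s$, and $Z={\rm diag}(\ceq_i)$. Equation (\ref{kin}) becomes
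\begin{equation}\label{z}
\dot z=Lz-Bq(z),\qquad B=Z^{-1}\Gamma\Phi,\qquad L=-B\Gamma^T .
\end{equation}
The polynomials $q_s(z)=(1+z)^{\beta_s}-(1+z)^{\alpha_s}-\la\gamma_s,z\ra$ have no constant or linear terms, and they depend on the mechanism only.

The matrix $L$ is diagonalizable. Its eigenvalues are $-\lambda_1,\dots,-\lambda_d$ and, $n-d$ times, zero. Let $P$ be the spectral projector for $0,-\lambda_1,\dots,-\lambda_k$. The conserved quantities are thus counted among the slow variables $a=Pz$.

\medskip\noindent{\bf Theorem 2.} {\it Fix the mechanism and any number $\eps_1<1$. There are positive numbers $\rho_0$ and $C$, depending only on these data, with the following property. For all positive $\ceq_i$ and $\varphi_s$, and every $k$ with $\eps\le\eps_1$, there is a map $h:{\rm im}\,P\to\mathbb R^n$, with $Ph(a)=a$, $h(0)=0$ and Lipschitz constant at most $C$, such that:

{\rm(i)} The iteration (\ref{LP}) below converges to $h(a)$, with an error at most $C2^{-m}\|a\|$ after $m$ steps.

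{\rm(ii)} A solution which starts on the manifold $z=h(a)$ with $\|z(0)\|\le\rho_0$ remains on it for all $t\ge0$. The reduced vector field has Lipschitz constant at most $C\lambda_k$.

{\rm(iii)} For every solution with $\|z(0)\|\le\rho_0$, there is a solution $\tilde z$ on the manifold such that $\|z(t)-\tilde z(t)\|\le Ce^{-\lambda_{k+1}t/2}\|z(0)\|$ for all $t\ge0$.}

\medskip In the proof, $C$ depends only on the mechanism and on $\eps_1$. We estimate the linear response on a line inside the spectral gap, as in the theory of inertial manifolds \citep{Mik91}. The new point is that Eq.~(\ref{CB}) bounds this response for all values of the parameters.

\emph{Linear response.} Apply Eq.~(\ref{CB}) to $R=[1,\Gamma]$ and $D={\rm diag}(pZ,\Phi)$, where $p$ is complex. Then $RDR^T=Z(p-L)$, and the transpose of the left hand side is
\begin{equation}\label{resp}
\big[\,p(p-L)^{-1},\ (p-L)^{-1}B\,\big].
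\end{equation}
The numerator of each $t_I$ is a positive multiple of a power of $p$. The numerators add up to $p^{n-d}\det Z\,\prod_j(p+\lambda_j)$. Collect equal powers of $p$, and expand the elementary symmetric functions of the $\lambda_j$. Every entry of the matrix (\ref{resp}) takes the form
\begin{equation}\label{prod}
\sum_{\Sigma\subset\{1,\dots,d\}}\chi_\Sigma\prod_{j\in\Sigma}\frac{\lambda_j}{p+\lambda_j}\prod_{j\notin\Sigma}\frac p{p+\lambda_j}.
\end{equation}
The numbers $\chi_\Sigma$ are averages of entries of the matrices $R_I^{-1}$, so $|\chi_\Sigma|\le C$.

Put $\eta=(\lambda_k+\lambda_{k+1})/2$. On the line ${\rm Re}\,p=-\eta$, the factor $\lambda_j/(p+\lambda_j)$ is a two-sided Laplace transform. For $j>k$ the original is $\lambda_je^{-\lambda_jt}$, supported on $t>0$. For $j\le k$ it is $-\lambda_je^{-\lambda_jt}$, supported on $t<0$. In both cases its $L^1$ norm with the weight $e^{\eta t}$ is
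\[
\lambda_j/|\lambda_j-\eta|\le2/(1-\eps_1).
\]
The other factors are $p/(p+\lambda_j)=1-\lambda_j/(p+\lambda_j)$. Weighted total variation is submultiplicative under convolution. Hence (\ref{prod}) is the transform of a measure whose weighted total variation is at most $C$.

Define the Green function by $\mathcal G(t)=e^{Lt}(1-P)$ for $t>0$ and $\mathcal G(t)=-e^{Lt}P$ for $t<0$. The two blocks of the matrix (\ref{resp}) are the transforms of $d\mathcal G$ and of $\mathcal GB$. Since $\mathcal G(t)=-\int_t^\infty d\mathcal G$ for $t\ne0$, we conclude that
\begin{equation}\label{green}
\|\mathcal G(t)\|\le Ce^{-\eta t},\qquad\int_{-\infty}^\infty e^{\eta t}\|\mathcal G(t)B\|\,dt\le C .
\end{equation}
In particular, $\|P\|\le C$.

For ${\rm Re}\,p>0$, the factors in (\ref{prod}) are transforms of measures on $t\ge0$ with total variation $1$ or $2$. In the same way,
\begin{equation}\label{causal}
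\sup_{t\ge0}\|e^{Lt}\|\le C,\qquad\int_0^\infty\|e^{Lt}B\|\,dt\le C .
\end{equation}
Finally, all the factors are bounded by $C$ on the circle $|p|=\min(2\lambda_k,\eta)$. Integration of $(p-L)^{-1}B$ over this circle gives
\begin{equation}\label{PB}
\|PB\|\le C\lambda_k .
\end{equation}

\emph{Iteration.} Let $\tilde q$ be obtained from $q$ by truncating each argument to the interval $[-\rho,\rho]$, where $\rho\le1/2$. Its Lipschitz constant is at most $C\rho$. Fix $\rho$ so that the product of this constant with each of the integrals in Eqs.~(\ref{green}) and (\ref{causal}) is at most $1/2$.

For the truncated equation, Duhamel's formula and Eq.~(\ref{causal}) give $\|z(t)\|\le C\|z(0)\|$ for $t\ge0$. Its solutions with $\|z(0)\|\le\rho/C$ therefore solve Eq.~(\ref{z}) for all $t\ge0$. So it is enough to treat the truncated equation, and then to choose $\rho_0$ small.

For $a\in{\rm im}\,P$ and $t\le0$, put $z^0(t)=e^{Lt}a$ and
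\begin{equation}\label{LP}
z^{m+1}(t)=e^{Lt}a-\int_{-\infty}^0\mathcal G(t-t')B\,\tilde q(z^m(t'))\,dt',\qquad h_m(a)=z^m(0).
\end{equation}
By Eq.~(\ref{green}), this map is a contraction with the ratio $1/2$ in the norm $\sup_{t\le0}e^{\eta t}\|z(t)\|$, and the norm of $e^{Lt}a$ is at most $C\|a\|$. Let $h(a)$ be the value of the fixed point at $t=0$. Then (i) and the Lipschitz bound follow.

The fixed point is the only solution on $t\le0$ with finite norm and with $Pz(0)=a$. The manifold thus consists of the initial values of all solutions with finite norm. This class of solutions is preserved by time shifts, so the manifold is invariant. The reduced vector field is $-PB[\Gamma^Th(a)+\tilde q(h(a))]$, and Eq.~(\ref{PB}) completes the proof of (ii).

\emph{Attraction.} Given a solution $z(t)$, $t\ge0$, put $\zeta=z(0)-h(Pz(0))$. Then $\|\zeta\|\le C\|z(0)\|$. Let $w(t)$ equal $z(t)$ for $t\ge0$, and the solution through $h(Pz(0))$ for $t<0$. The equation
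\[
v(t)=-\mathcal G(t)\zeta-\int_{-\infty}^\infty\mathcal G(t-t')B\,[\tilde q(w+v)-\tilde q(w)](t')\,dt'
\]
is solved by the same contraction argument, now on the whole axis. It gives $\|v(t)\|\le Ce^{-\eta t}\|\zeta\|$. The jump of $v$ at zero cancels the jump of $w$, so $\tilde z=w+v$ is a solution. Its norm on $t\le0$ is finite, and hence it lies on the manifold. Since $\eta\ge\lambda_{k+1}/2$ and $\|\tilde z(0)\|\le C\|z(0)\|$, this proves (iii).

\subsection{The two theorems cannot be merged}

Theorem 1 holds on large sets for a fixed $\ceq$, while Theorem 2 holds on a small set for all $\ceq$. One cannot have both, even as $\eps\to0$. The reason is the known multistability of fast subsystems in the quasi-steady state limit \citep[see][]{Gor18}.

Take the mechanism of \citet{Sch72} as a closed system,
\[
A_1+2A_2\rightleftharpoons3A_2,\qquad A_2\rightleftharpoons A_3,
\]
with $\ceq=(19,\sigma,11)$, $\varphi_1=16$, $\varphi_2=11$ and $\sigma\to0$. The trace and the determinant of $\Lambda$ show that $\lambda_1$ is bounded and $\lambda_2\sim27/\sigma$. In the variables $u_i=1+z_i$,
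\[
\sigma\dot u_2=16(u_1u_2^2-u_2^3)+11(u_3-u_2),
\]
while the equations for $u_1$ and $u_3$ do not contain $\sigma$. At $u_1=3/2$ and $u_3=3/22$, the right hand side equals $-16(u_2-\frac14)(u_2-\frac12)(u_2-\frac34)$.

Start two solutions $z$ and $z'$ in $V$, both with $u_3=3/22$, one with $u_2=1/4$ and the other with $u_2=3/4$. Conservation of mass gives $u_1=3/2+O(\sigma)$ for both. During a time $t_1>0$ independent of $\sigma$, the intervals $[\frac18,\frac38]$ and $[\frac58,\frac78]$ trap $u_2$. Hence $\|z-z'\|\ge1/4$ for $t\le t_1$.

The initial difference is $\sigma/32$ times the first column of $B$, up to sign. By Eq.~(\ref{PB}), $\|P(z-z')\|\le C(\sigma+t)$ for $t\le t_1$. Suppose that both solutions were within $Ce^{-\lambda_2t/C}$ of a graph over ${\rm im}\,P$ with Lipschitz constant $C$, where $C$ does not depend on $\sigma$. Letting $\sigma\to0$, we would obtain $1/4\le Ct$ for all small $t>0$, which is false.

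\section{Conclusion}\label{sec:con}

We have shown that the method of invariant manifold converges once the transport of the correction is kept. For a given mechanism, equilibrium and domain, a single eigenvalue ratio at the equilibrium controls the existence of the slow manifold, the rate of convergence and the error of the reduced dynamics. The rate constants may be distributed in any way. With detailed balance and near the equilibrium, the existence of an attracting manifold and the convergence are uniform in the equilibrium concentrations as well. One criterion then covers both fast reactions and small concentrations.

The results have limits. The numbers $\eps_0$, $C_0$ and $\rho_0$ have not been evaluated, and they may deteriorate quickly as the mechanism grows or as $Q$ approaches the boundary of $V$. Only Lipschitz regularity of the manifolds is proved. As is usual for attracting slow manifolds, they depend on the cutoff. Finally, each correction requires an integration along the slow characteristics, where the original method needed only linear algebra at each point.

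\end{document}
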